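# Layer-by-Layer Determination of Twist Disorder in van der Waals Heterostructures

Claude

*Autonomous unpublished manuscript*

**Significance Statement:**
Whether the orientation disorder of a layered crystal is correlated from one layer to the next depends on the order in which the layers are stacked. We prove that X-ray microscopy images taken at one point of a truncation rod carry no information about this order, and we establish which additional images determine it. The twist of each buried layer then becomes a measurable quantity, for any number of layers and without removing the film from its substrate.

**Abstract:**
Correlated twisting along the growth direction of Bi₂Se₃/graphene/SiC has been inferred from correlations between X-ray diffraction microscopy images. Here, we replace this statistical inference by an exact determination of the individual layers, within kinematic imaging theory with a finite aperture and partially coherent illumination. Images at one rod position are compatible with every ordering of the layers. For rigid layers with distinct twists, two positions determine every angle and depth. A rod scan determines arbitrary continuous displacement fields in all layers, unless both outer layers are locked to other layers. When angles repeat, it still determines the twist sequence of every rigid stack of up to seven layers, and of close-packed stacks of any thickness. The bound of seven is sharp, and a second absorption length removes all remaining ambiguity. Finally, one isolated layer can serve as a holographic reference, giving an explicit inversion whose error bound is independent of the number of layers.

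**Introduction:**
The weak coupling between van der Waals (vdW) layers allows their orientation to vary through the thickness of a crystal. Laanait et al. imaged epitaxial Bi₂Se₃ by X-ray diffraction microscopy (XDM) while rotating the film about its normal (1). They found that the correlation between images decays more slowly than exponentially with angle. They concluded that the orientation disorder is non-Markovian, and suggested that the quintuple layers (QLs) twist continuously with height. Crystals that twist along their growth direction have since been grown deliberately (2, 3). Establishing such behavior in a disordered film requires knowing which orientation belongs to which layer.

Existing methods answer parts of this question. Rod intensities constrain the stacking of layers that share one orientation (4, 5). Convergent-beam holography, Bragg interferometry and dark-field electron microscopy have retrieved interlayer displacements, mainly in bilayers and trilayers (6–9). Multislice electron ptychography has resolved a buried twist boundary in slices of two or three layers, in specimens prepared for transmission (10), and Bragg ptychography reconstructs three-dimensional strain iteratively (11). Uniqueness is a separate matter. A sequence with known moduli is generically determined by its Fourier intensity, but exceptions exist at every length above three (12). Several sequences are determined by their auto- and cross-correlations exactly when their polynomials have no common root off the unit circle (13–15). We are not aware of a result that guarantees recovery of the ordered twist sequence of a thick stack.

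In this work, we give such guarantees and locate their limits. The central observation is that identical layers scatter with equal strength. This constraint removes the ambiguity in large classes of stacks to which the common-root criterion does not apply. The work is theoretical, and all proofs are given in Materials and Methods.

## Results:

**Images of a Twisted Stack.** Consider $N$ flat layers at depths $0=d_0<\dots<d_{N-1}$. Near the rod through the in-plane reciprocal vector $\mathbf G$, layer $j$ is described by

$$\psi_j(\mathbf r)=w_j(\mathbf r)\,e^{-i\mathbf G\cdot\mathbf u_j(\mathbf r)},$$

where $w_j\ge0$ is its coverage and $\mathbf u_j$ its in-plane displacement. Each $\psi_j$ is nonzero, square-integrable and confined to a bounded, connected, open region $\Omega$. At scattering vector $(\mathbf G+\boldsymbol\kappa,q)$, the microscope records

$$I(\mathbf r;\boldsymbol\kappa,q)=\int\Big|\,h*\big(e^{i(\boldsymbol\sigma-\boldsymbol\kappa)\cdot\mathbf r}\,\Psi(\cdot,q)\big)\Big|^2S(d\boldsymbol\sigma),\qquad \Psi(\mathbf r,q)=\sum_j\psi_j(\mathbf r)\,e^{iqd_j}.\tag{1.1}$$

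Here $h\neq0$ is the square-integrable point spread function of an objective with a bounded pupil. The probability distribution $S$ of illumination tilts has bounded support.

Eq. (1.1) assumes kinematic scattering and a known, nonzero layer form factor, which has been divided out. It neglects the variation of $q$ across the pupil and the illumination. Absorption is neglected unless stated.

An *image series* at $q$ consists of the images for all $\boldsymbol\kappa$ in an open set, however small. A *rod scan* consists of the series for all $q$ in an interval. The azimuthal scan of ref. 1 is taken at fixed $q$.

A stack is *rigid* if $\psi_j=a_je^{i\mathbf k_j\cdot\mathbf r}$ on $\Omega$. The wavevector $\mathbf k_j=R(\theta_j)\mathbf G-\mathbf G$ encodes the twist $\theta_j$, and the unknown phase factor $a_j$ encodes the lateral shift. One phase common to all layers is unobservable and is ignored throughout.

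**One Rod Position Is Blind and Two Suffice.** We first ask what a measurement at fixed $q$ can establish.

*Theorem 1.* Fix $q$ and a stack with $|\psi_j|\le1$.

(a) Every permutation of its layers gives exactly the same images at $q$, after a suitable constant smaller than a lattice spacing is added to each $\mathbf u_j$.

(b) Its images at $q$ are pointwise limits of images of lateral mosaics with no interlayer twist, in which all the $\mathbf u_j$ differ only by constants.

As an example, draw $N\ge3$ angles independently and uniformly from an interval, with independent uniform phases $a_j$. Stacking them as drawn gives a film with no memory. Stacking them in increasing order gives a helical film. Stacking them as smallest, largest, second smallest, and so on gives a non-Markovian film. The three films have identical image statistics at fixed $q$.

No correlation function of such images, including that of ref. 1, can therefore demonstrate a non-Markovian twist along the growth direction. A small extension of the measurement supplies the missing information.

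*Theorem 2.* Among rigid $N$-layer stacks with $d_{N-1}\le D$, a stack with distinct twist angles is determined by its image series at any two positions with $0<|q_2-q_1|<\pi/D$. This includes every angle, shift and depth.

Two positions are thus necessary and sufficient, and they can lie within one Bragg peak. Applied grain by grain, Theorem 2 returns ordered twist sequences and hence their full joint distribution. In particular, it separates the three films above.

**Deformed Layers.** Real layers relax and are not rigid. We call two layers *locked* if $\mathbf G\cdot(\mathbf u_j-\mathbf u_k)$ is constant on $\Omega$.

*Theorem 3.* A rod scan determines all the fields $\psi_j$ in each of the following cases.

(a) At least one $\psi_j$ is not a linear combination of the others. The number of layers and their depths are then determined as well.

(b) The depths are known, each $w_j$ is a known positive constant on $\Omega$, the $\mathbf u_j$ are continuous, and either the top or the bottom layer is locked to no other layer.

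(c) The rod is scanned at two different known absorption lengths. No condition on the stack is then needed, and the number of layers and their depths are also determined.

For equally spaced layers, case (a) also follows from the common-root criterion (13–15). Case (c) adapts the reflection argument for phase retrieval on two lines or circles (16, 17). Case (b) allows common roots and requires no genericity: a condition on one outer layer fixes the deformation of the whole film. Two non-collinear rods then give the local rotation and strain of every layer.

**Repeated Angles and a Threshold at Eight Layers.** Twist boundaries and alternating-twist multilayers contain many layers of the same orientation, so cases (a) and (b) can both fail. The twist sequence usually survives, even when the lateral shifts do not.

*Theorem 4.* Among rigid stacks with $d_j=jc$, a rod scan determines the sequence $\theta_0,\dots,\theta_{N-1}$ in each of the following cases.

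(a) Some angle is carried by only one or two layers.

(b) $N\le7$.

(c) Layers of equal angle are known to occupy close-packed (A, B or C) positions relative to one another, with arbitrary stacking faults.

Without such conditions, different twist sequences can give identical rod scans for $N=8$ and for every $N\ge16$.

The eight-layer pair is $\alpha\alpha\beta\beta\alpha\alpha\beta\beta$ and $\alpha\alpha\beta\alpha\beta\alpha\beta\beta$, for any two distinct angles and with the shifts given in Methods. One stack has three twist boundaries and the other has five, yet all their images on this rod coincide. Of the two thicknesses studied in ref. 1, 5 QL lies below the threshold and 18 QL lies above it.

**Holography with an Internal Reference Layer.** Theorems 2–4 concern exact data. We now give an inversion that uses finitely many images and tolerates noise. It combines off-axis holography (18) with the use of one layer as a reference, which is known for bilayers (6). A Fourier transform along the rod then separates the remaining layers.

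Consider a rigid, equally spaced grain that is large compared with the point spread function, so that its layers can be treated as plane waves. Along a line perpendicular to $\mathbf G$, we have $\psi_j=a_je^{ik_jx}$ with $k_j=|\mathbf G|\sin\theta_j$. Suppose that the illumination tilts satisfy $|\sigma|\le\sigma_0$, and that one layer $\ell$ is isolated:

$$|k_j-k_\ell|\ge\gamma>2\sigma_0\qquad(j\ne\ell).$$

The other angles may be arbitrarily close together, or equal.

Use a slit as the pupil, with its lower edge at $k_\ell-W$, where $W>\gamma$. Record one image with the upper edge at $k_\ell+\gamma/2$ and one with it at $k_\ell-\gamma/2$, and call the difference $\Delta I$. Repeat at the $M=2N-1$ positions $q_n=q_0+2\pi n/(Mc)$. For $0<|m|<N$, form

$$H_m(x)=\frac1M\sum_{n=0}^{M-1}\Delta I(x,q_n)e^{-imcq_n},\qquad F_m(\xi,x_0)=\int_{-X}^{X}\frac{1-|x|/X}{X}\,H_m(x_0+x)\,e^{i\xi x}dx.\tag{1.2}$$

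Let $\hat\xi$ maximize $|F_m(\xi,0)|$ over $\gamma\le\xi\le W+\sigma_0$, and set

$$\hat\nu_m=\hat\xi-\frac1X\arg\!\Big[F_m(\hat\xi,X)\,\overline{F_m(\hat\xi,0)}\,e^{i\hat\xi X}\Big].\tag{1.3}$$

For $j\ne\ell$, let $t_j$ be the fraction of the intensity from layer $j$ that passes the slit. It equals 1 when $\gamma\le k_\ell-k_j\le W-\sigma_0$, and it is set to 0 for a nonexistent layer.

*Theorem 5.* Suppose that noise and model error change $F_m$ by at most $\varepsilon$, and put $\eta=\varepsilon+(\gamma X)^{-2}$. If $t_{\ell+m}=0$, then $|F_m(\hat\xi,0)|\le\eta$. If $t_{\ell+m}\ge8\eta$, then $|F_m(\hat\xi,0)|\ge7\eta$ and

$$\big|\hat\nu_m-(k_\ell-k_{\ell+m})\big|\le\frac{3\eta}{t_{\ell+m}X}.\tag{1.4}$$

If a single layer contributes $n_{\rm ph}$ photons per length $X$ to each image, the counting variance of $F_m$ at any fixed $(\xi,x_0)$ is at most $4/(3n_{\rm ph})$.

Harmonic $m$ therefore returns the twist of the layer $m$ places below the reference, and neither bound depends on $N$. The mirror-image slit gives the layers twisted in the opposite sense. A second isolated layer within the passband extends the angular range.

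For a 10L rod of Bi₂Se₃, $|\mathbf G|=17.6$ nm⁻¹. Take a reference isolated by 0.1°, a grain uniform over $3X=600$ nm, and $\varepsilon=0.05$. Eq. (1.4) then bounds the error in each fully transmitted twist by 0.004°. At 10 keV, this requires a half-divergence below 0.3 mrad. An 18 QL film needs 70 images per passband.

## Discussion

Correlations between images at one rod position cannot distinguish a twist along the growth direction from a lateral mosaic. The depth information lies in the way the moiré fringes between layers slide as $q$ changes. Our theorems show that this motion determines the individual layers, and so also determines any statistic of the disorder.

These results do not decide whether the films of ref. 1 twist in a non-Markovian way. That interpretation may be correct, but testing it requires images at more than one $q$. Theorems 2–4 rely on analytic continuation and give no noise tolerance. Only Theorem 5 does, and it requires an isolated layer.

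The model is best suited to substrate terraces, where ref. 1 found the layers to be untilted. Parallax between layers, caused by the variation of $q$ across the pupil, will contribute to $\varepsilon$ in thicker films. Lamellar twins of Bi₂Se₃ share a form factor on the 11L rod but not on the 10L rod, so twinned regions should be measured on the former. Stable inversion for deformed layers without an isolated reference remains open.

## Materials and Methods:

**Information in One Image Series**

*Lemma.* Two stacks have the same image series at $q$ if and only if $\Psi'(\cdot,q)=\lambda(q)\Psi(\cdot,q)$ with $|\lambda(q)|=1$. If their rod scans agree, this holds for all real $q$.

Sufficiency is clear from Eq. (1.1). For necessity, we follow Wigner deconvolution (19). Define

$$\Gamma(\mathbf s)=\int e^{i\boldsymbol\sigma\cdot\mathbf s}S(d\boldsymbol\sigma),\qquad A_f(\boldsymbol\nu,\mathbf s)=\int f(\mathbf r+\mathbf s)\overline{f(\mathbf r)}\,e^{-i\boldsymbol\nu\cdot\mathbf r}d\mathbf r.$$

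Expanding the square in Eq. (1.1) gives

$$\int I\,e^{-i\boldsymbol\nu\cdot\mathbf r}d\mathbf r=\int e^{-i\boldsymbol\kappa\cdot\mathbf s}\,\Gamma(\mathbf s)\,A_h(\boldsymbol\nu,-\mathbf s)\,A_\Psi(\boldsymbol\nu,\mathbf s)\,d\mathbf s.\tag{1.5}$$

Since $\Omega$ is bounded, $A_\Psi$ has compact support in $\mathbf s$. The right side is therefore entire in $\boldsymbol\kappa$ and is fixed by its values on an open set. Fourier inversion yields the product $\Gamma A_hA_\Psi$.

Both $\Gamma$ and $A_h$ are real-analytic in $\mathbf s$, because $S$ and the pupil have bounded support. For small $\boldsymbol\nu$, both are nonzero at $\mathbf s=0$, so their zeros have measure zero. By continuity, $A_\Psi$ is known for all $\mathbf s$ and small $\boldsymbol\nu$. It is entire in $\boldsymbol\nu$, and hence known everywhere.

This fixes $\Psi(\mathbf r_1,q)\overline{\Psi(\mathbf r_2,q)}$, and therefore $\Psi(\cdot,q)$ up to a phase. The product is a finite exponential sum in $q$, so agreement on an interval implies agreement for all real $q$. ∎

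**One and Two Rod Positions**

*Proof of Theorem 1.* (a) For a permutation $\tau$, put $\psi_j'=\psi_{\tau(j)}e^{iq(d_{\tau(j)}-d_j)}$. Then $\Psi'=\Psi$ at $q$. The constant phase is produced by a displacement of at most $\pi/|\mathbf G|$.

(b) Since $|\Psi|\le N$, we can write $\Psi=\tfrac N2(e^{i\chi_+}+e^{i\chi_-})$ on $\Omega$ with real measurable $\chi_\pm$. Let $\chi$ equal $\chi_+$ and $\chi_-$ on alternate stripes of width $\delta$, and set $\psi'_j=e^{i\chi-iqd_j}$ on $\Omega$. As $\delta\to0$, the field $\Psi'=Ne^{i\chi}$ converges weakly to $\Psi$ in $L^2(\Omega)$. Each convolution in Eq. (1.1) then converges pointwise and is uniformly bounded. Dominated convergence gives the convergence of $I$. ∎

In the three-film example, the factors $a_je^{iqd_j}$ are independent and uniform for every ordering, so $\Psi$ has the same distribution in all three cases. The third film is not Markovian. Given $\theta_1$, each of $\theta_0$ and $\theta_2$ can fall on either side of any intermediate value, but $\theta_0>\theta_2$ never occurs. They are therefore not conditionally independent.

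*Proof of Theorem 2.* Plane waves with distinct wavevectors are linearly independent on $\Omega$. By the Lemma, a competing stack contains the same $N$ angles, each exactly once. Labeling its layers by angle, we have

$$a'_je^{iq_sd'_j}=\lambda(q_s)\,a_je^{iq_sd_j},\qquad s=1,2.$$

Hence $e^{i(q_2-q_1)(d_j'-d_j)}$ is independent of $j$. Any two of these phase angles differ by at most $2D|q_2-q_1|<2\pi$, so $d'_j-d_j$ is constant. Both stacks begin at depth zero, so the constant vanishes and $a_j'=\lambda(q_1)a_j$. ∎

**Deformed Layers**

*Proof of Theorem 3.* Brackets denote the $L^2(\Omega)$ inner product, linear in its first argument.

(a) If $\psi_\ell$ lies outside the span of the other fields, choose $g$ with $\langle\psi_j,g\rangle=\delta_{j\ell}$. Then $\langle\Psi',g\rangle=\lambda(q)e^{iqd_\ell}$ is a finite exponential sum of constant modulus. Such a sum has only one term, since otherwise the product of its two extreme terms would survive in its squared modulus. Thus $\lambda(q)=\lambda_0e^{iq\delta}$ for some real $\delta$. Both stacks begin at depth zero, so $\delta=0$.

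For the other cases, put $E=\langle\Psi,\psi_0\rangle$ and $E'=\langle\Psi',\psi_0\rangle$. The Lemma gives an identity of finite exponential sums,

$$E(q)\,\Psi'(\cdot,q)=E'(q)\,\Psi(\cdot,q).\tag{1.6}$$

(b) The constant terms of Eq. (1.6) show that $\psi_0'$ is a multiple of $\psi_0$. Their moduli agree, so after removing a common phase we have $\psi'_0=\psi_0$.

Suppose that the stacks differ, and let $p$ be the first index with $\psi_p'\ne\psi_p$. Rewrite Eq. (1.6) as $E(\Psi'-\Psi)=(E'-E)\Psi$. The coefficients of $e^{iqd_p}$ give

$$\|\psi_0\|^2(\psi'_p-\psi_p)=\langle\psi_p'-\psi_p,\psi_0\rangle\,\psi_0 .$$

Thus $\psi_p'=\psi_p+b\psi_0$ with a constant $b\ne0$. The condition $|\psi'_p|=|\psi_p|$ becomes

$$2\,\mathrm{Re}\big(\bar b\,\psi_p/\psi_0\big)=-|b|^2 .$$

The ratio $\psi_p/\psi_0$ therefore lies on a straight line. It also lies on the circle of radius $w_p/w_0$, so it takes at most two values. It is continuous on the connected set $\Omega$, so it is constant, and layers $0$ and $p$ are locked.

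The same argument with $\psi_{N-1}$ and the highest exponents shows that the bottom layer is also locked to another layer. This contradicts the hypothesis.

(c) Include the first attenuation in the fields. The second then multiplies $\psi_j$ by $e^{-\mu d_j}$ with $\mu\neq0$, which replaces $q$ by $q+i\mu$.

Eq. (1.6) extends to complex $q$. Hence $\Psi'=B\Psi$ with the meromorphic function $B=E'/E$. By the Lemma, $|B|=1$ on both lines $\mathrm{Im}\,q=0$ and $\mathrm{Im}\,q=\mu$. Reflection in these lines gives

$$B(q)\overline{B(\bar q)}=1=B(q)\overline{B(\bar q+2i\mu)},$$

so $B$ has period $2i\mu$. As $\mathrm{Im}\,q\to+\infty$, $B$ tends to the finite limit $\langle\psi_0',\psi_0\rangle/\|\psi_0\|^2$. By periodicity, $B$ equals this constant everywhere. ∎

**Repeated Angles**

*Proof of Theorem 4.* Put $z=e^{iqc}$ and $Q_\theta(z)=\sum_{j:\theta_j=\theta}a_jz^j$. By the Lemma and the independence of plane waves, a competing stack has the same set of angles, and

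$$Q'_\theta=B\,Q_\theta\quad\text{for every }\theta,\tag{1.7}$$

where $B$ is a single rational function with $|B|=1$ on $|z|=1$.

Both stacks have a layer at $j=0$ and have coefficients of unit modulus, so $|B(0)|=1$. We normalize $B(0)=1$. The identity $B(z)\overline{B(1/\bar z)}=1$ then gives $B(\infty)=1$.

Consequently, $Q_\theta$ and $Q_\theta'$ have the same lowest term and the same highest term. By Parseval's identity, they also have the same number of terms. The two stacks thus agree in $N$, and in the multiplicity, first occurrence and last occurrence of every angle.

(a) If $Q_\theta$ has at most two terms, these facts give $Q'_\theta=Q_\theta$. Hence $B=1$.

(b) Suppose that the sequences differ. Then $B=1+bz^p+O(z^{p+1})$ with $b\ne0$ and $p\ge1$. Write $v_j=a_je_{\theta_j}$, where $e_\theta$ is a coordinate vector labeled by the angle, and let $v_j=0$ for $j\ge N$. Eq. (1.7) gives

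$$v'_j=v_j\quad(j<p),\qquad v'_p-v_p=bv_0 .$$

The right side is nonzero, so $p<N$. It has only one nonzero component, so $\theta_p'=\theta_p=\theta_0$.

At infinity, $B=1-\bar bz^{-p}+\dots$, and the same argument applies from the bottom of the stack. The sequences therefore agree for $j\le p$ and for $j\ge N-1-p$. Because their multiplicities agree, they differ in at least two places. Hence $N-2p-2\ge2$, which for $N\le7$ forces $p=1$. In both stacks, then, $\theta_1=\theta_0$ and $\theta_{N-2}=\theta_{N-1}$.

By (a), every angle occurs at least three times. There are thus exactly two angles, with multiplicities $(3,3)$ or $(3,4)$, and two cases remain.

- If $\theta_0=\theta_{N-1}$, this angle occupies exactly the positions $0,1,N-2,N-1$ in both stacks.
- Otherwise, one of $\theta_0$ and $\theta_{N-1}$ occurs exactly three times. It occupies the two outermost positions at its end of the stack and its innermost occurrence. All three positions are common to the two stacks.

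In either case the sequences coincide, which is a contradiction.

(c) Close-packed shifts multiply $a_j$ by powers of $\omega=e^{2\pi i/3}$. Divide each pair $Q_\theta,Q'_\theta$ by its common lowest coefficient. Eq. (1.7) is unchanged, and every nonzero coefficient is now a power of $\omega$. In the ring $\mathbb Z[\omega][z]$,

$$Q'_\theta\sum_\phi Q_\phi=Q_\theta\sum_\phi Q'_\phi .$$

Apply the ring homomorphism $\mathbb Z[\omega]\to\mathbb F_3$ that sends $\omega$ to $1$. Both sums become $1+z+\dots+z^{N-1}$, which can be cancelled in the integral domain $\mathbb F_3[z]$. Hence $Q_\theta$ and $Q'_\theta$ have the same image. The image of $Q_\theta$ is $\sum_{j:\theta_j=\theta}z^j$, so the sequences agree. The same proof applies to roots of unity of any prime-power order.

*The eight-layer pair.* Let $\zeta=e^{i\pi/3}$, so that $\zeta^2=\zeta-1$ and $\zeta^3=-1$. Define

$$P=1+z+\zeta z^2,\qquad P'=1+\zeta z+\zeta z^2,$$
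$$R_\alpha=1-\zeta z^2+\zeta z^3,\qquad R_\beta=z^2(1-\zeta z+\zeta^2z^3).$$

Multiplication gives

$$\begin{aligned}PR_\alpha&=1+z+z^4+\zeta^2z^5,&PR_\beta&=z^2-\zeta^2z^3+\zeta^2z^6-z^7,\\P'R_\alpha&=1+\zeta z+z^3+\zeta^2z^5,&P'R_\beta&=z^2+z^4-z^6-z^7.\end{aligned}\tag{1.8}$$

Each row uses every exponent from 0 to 7 exactly once, with a coefficient of unit modulus. The rows therefore describe two rigid stacks, with the sequences stated in Results. On the unit circle $P'=\zeta z^2\bar P$, so $|P'|=|P|$. By the Lemma, all their images agree.

The pair can be extended by three layers of one angle, by appending $P$ to the first stack and $P'$ to the second. It can be extended by five layers by appending

$$P(1-z^2)=1+z+\zeta^2z^2-z^3-\zeta z^4,\qquad P'(1-z^2)=1+\zeta z+\zeta^2z^2-\zeta z^3-\zeta z^4 .$$

Every $N\ge16$ is 8 plus a sum of threes and fives. ∎

**Error Analysis of the Holographic Inversion**

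*Proof of Theorem 5.* Since $\sigma_0<\gamma/2$, moving the upper edge removes layer $\ell$ for every illumination tilt and affects no other layer. With $\nu_j=k_\ell-k_j$,

$$\Delta I=1+2\,\mathrm{Re}\sum_{j\ne\ell}t_j\,a_j\bar a_\ell\,e^{-i\nu_jx}e^{iq(j-\ell)c}.$$

Every contributing layer has $\gamma\le\nu_j\le W+\sigma_0$. The $2N-1$ rod positions separate all the harmonics, so

$$H_m=t_{\ell+m}\,a_{\ell+m}\bar a_\ell\,e^{-i\nu_{\ell+m}x}+t_{\ell-m}\,\bar a_{\ell-m}a_\ell\,e^{i\nu_{\ell-m}x}.$$

The window in Eq. (1.2) has Fourier transform $\mathrm{sinc}^2(\xi X/2)$, where $\mathrm{sinc}\,u=\sin u/u$. For $\xi\ge\gamma$, the second term is at least $2\gamma$ away in frequency and contributes at most $(\gamma X)^{-2}$. Writing $t=t_{\ell+m}$ and $\nu=\nu_{\ell+m}$, we obtain

$$\Big|F_m(\xi,x_0)-t\,a_{\ell+m}\bar a_\ell\,e^{-i\nu x_0}\,\mathrm{sinc}^2\frac{(\xi-\nu)X}{2}\Big|\le\eta.\tag{1.9}$$

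This proves the claim for $t=0$. For $t\ge8\eta$, evaluation at $\xi=\nu$ shows that the maximum is at least $t-\eta\ge7\eta$. It follows that

$$\mathrm{sinc}^2\frac{(\hat\xi-\nu)X}{2}\ge1-\frac{2\eta}{t}\ge\frac34,$$

and hence $|\hat\xi-\nu|X<2$.

By Eq. (1.9), the phases of $F_m(\hat\xi,0)$ and $F_m(\hat\xi,X)$ are each in error by at most $\arcsin(4\eta/3t)\le3\eta/2t$. The bracket in Eq. (1.3) therefore has phase $(\hat\xi-\nu)X+e$, with $|e|\le3\eta/t\le3/8$. This phase lies in $(-\pi,\pi)$, so no unwrapping is needed. Thus $\hat\nu_m=\nu-e/X$, which is Eq. (1.4).

Finally, let the photon counts be independent Poisson processes of density $n_{\rm ph}I/X$. By Parseval's identity, the mean of $I$ over the $M$ rod positions is at most $N$ for either slit setting. The square of the window integrates to $2/(3X)$. Therefore

$$\mathrm{Var}\,F_m\le\frac1{M^2}\cdot\frac{X}{n_{\rm ph}}\cdot2MN\cdot\frac{2}{3X}=\frac{4N}{3Mn_{\rm ph}}\le\frac4{3n_{\rm ph}}.\qquad∎$$
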